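\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\AH}{\mathrm{AH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}

\begin{document}

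\title[Second-order classification without definable choice]{Second-order classification\\ without definable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ajtai proved that if the reals have a second-order definable well-ordering, then second-order equivalent countable structures are isomorphic. Keskinen asked whether the converse holds. We show that it fails in a strong sense. In a ccc extension of $L$, every countable structure is determined by its $\Sigma^1_3$ theory, and the standard model of second-order arithmetic eliminates imaginaries. Nevertheless, no well-ordering of the reals, no Vitali set and no nonprincipal ultrafilter on $\omega$ is definable there from reals and ordinals. The main tool is a method of making a set of reals lightface $\Sigma^1_3$ without enumerating it.
\end{abstract}

\maketitle

\section*{Introduction}

Second-order logic characterizes the familiar structures of mathematics up to isomorphism. It cannot do so for all structures, since a finite language has only continuum many theories. For countable structures this obstacle disappears, and one may ask whether the following statement, which we call \emph{Ajtai's hypothesis}, is true.
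\begin{quote}
$(\AH)$\ Any two second-order equivalent countable structures in a finite language are isomorphic.
\end{quote}
Its restriction to countable ordinals was conjectured by Fra\"iss\'e \cite{Fra} and was shown to be independent by Marek \cite{Mar}. Ajtai \cite{Ajt} proved that $\AH$ holds whenever the reals have a well-ordering definable in second-order arithmetic without parameters, as they do in $L$. He also proved that it fails after adding a Cohen real to $L$. It fails under projective determinacy as well; see \cite{SVW}.

\bigskip

Ajtai's argument proceeds by selection. Among all copies of a given structure with universe $\omega$ one takes the least, and the second-order theory records the diagram of that copy. Moreover, $\AH$ itself has consequences resembling choice: for example, it yields a definable linear ordering of the set of Vitali classes. It is therefore natural to suspect that $\AH$ is a principle of definable choice in disguise. Keskinen \cite{Kes} asked whether $\AH$ is consistent with the absence of a second-order definable well-ordering of the reals.

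\bigskip

The closest earlier results concern the iterated Sacks extension of $L$. There every $\Sigma^1_1$ equivalence relation has a $\Delta^1_2$ transversal. This goes back to Budinas \cite{Bud}, and was extended to graphs by Schrittesser \cite{Schr} and to hypergraphs by Schilhan \cite{Schi}. Since Ajtai's argument needs only a transversal, one can already use that model to separate $\AH$ from a definable well-ordering, although we have not seen this observation in print. But in that model $\AH$ still holds by selection, and there are $\Delta^1_2$ Vitali sets, Hamel bases and ultrafilters \cite{Schi}. Our aim is to show that selection can be dispensed with altogether.

\begin{mainthm}
There is a ccc forcing extension of $L$ in which the following hold.

\textbf{a.} Countable structures in a finite language that satisfy the same $\Sigma^1_3$ sentences are isomorphic. In fact, isomorphism has a $\Delta^1_3$ complete invariant.

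\textbf{b.} Every equivalence relation on the reals that is definable without parameters in second-order arithmetic has a complete invariant definable in the same way.

\textbf{c.} No well-ordering of the reals, Vitali set, Hamel basis or nonprincipal ultrafilter on $\omega$ is definable in the universe of sets from reals and ordinals, or even from a set of $\aleph_1$ ordinals.
\end{mainthm}

The complexity of the invariant in part \textbf{a} cannot be lowered to $\Sigma^1_2$, because that would contradict part \textbf{c} (Proposition~\ref{prop_sharp}). Part \textbf{b} says that the standard model of second-order arithmetic eliminates imaginaries. This property does not follow from the axioms of second-order arithmetic \cite{Mea}, and it too is usually obtained from a definable well-ordering.

\bigskip

The plan is to attach a Cohen real to each equivalence class as its label, and then to make the labelling projective. Generic injections of quotient spaces are familiar from choiceless set theory \cite{LZ}, and making a set projective by ccc forcing goes back to Jensen and Solovay \cite{JS} and to Harrington \cite{Har}. The difficulty lies in combining the two. The usual way of obtaining a parameter-free definition writes each real at a position indexed by an ordinal, and this would supply the representatives that we want to avoid. Instead, we let each real serve as its own position, using a variant of a colouring due to Galvin \cite{Gal}.

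This coding is introduced in Section 2. In Section 3 we prove that it codes exactly the intended reals, and that its conditions fall into large compatible families. The model is built in Section 4, where we verify parts \textbf{a} and \textbf{b}. Part \textbf{c} is the subject of Section 5.

\section{Preliminaries}

Here we fix terminology and list the standard results that will be used. Our references are \cite{Jech} and \cite{Kun} for forcing, and \cite{Mos} for descriptive set theory.

\bigskip

A \emph{real} is an element of $2^\omega$, identified with a subset of $\omega$ when convenient. Reals are added coordinatewise modulo $2$. Finite tuples of reals and natural numbers are coded by reals in a fixed recursive way. We write $x\mathrel{E_0}y$ if $x$ and $y$ differ in finitely many places. The standard model $(\omega,2^\omega,+,\cdot,\in)$ of second-order arithmetic is denoted by $\calN$, and the set of hereditarily countable sets by $\HC$. All pointclasses are lightface, and the complexity of a function is that of its graph.

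\begin{defn}
Let $E$ be an equivalence relation on the reals.

\textbf{a.} A \emph{complete invariant} for $E$ is a function $F\colon 2^\omega\to2^\omega$ such that $x\mathrel{E}y$ if and only if $F(x)=F(y)$.

\textbf{b.} A \emph{transversal} for $E$ is a set meeting each $E$-class in exactly one point.
\end{defn}

\begin{fact}\label{fact_dst}
\

\textbf{a.} A set of reals is $\Sigma^1_2$ if and only if it is $\Sigma_1$-definable over $(\HC,\in)$ without parameters.

\textbf{b.} (Shoenfield) $\Sigma^1_2$ formulas are absolute between transitive models of $\ZFC$ with the same ordinals, one of which is a forcing extension of the other.

\textbf{c.} (Novikov--Kond\^o--Addison) Every $\Sigma^1_2$ relation on the reals contains a $\Sigma^1_2$ function with the same domain.
\end{fact}

\begin{fact}\label{fact_ccc}
\

\textbf{a.} If $\langle p_i: i<\omega_1\rangle$ are conditions of a ccc forcing, then some condition forces that $p_i$ is in the generic filter for uncountably many $i$.

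\textbf{b.} Consider a finite support iteration of ccc forcings whose length has uncountable cofinality $\kappa$. Every set of fewer than $\kappa$ ordinals in the final extension belongs to an intermediate extension.
\end{fact}

All languages are finite. We take them to be relational, replacing functions with their graphs. Each real then codes an $\calL$-structure with universe $\omega$, and isomorphism becomes a $\Sigma^1_1$ equivalence relation $\cong_\calL$ on the reals. A \emph{$\Sigma^1_3$ sentence} of second-order logic consists of three blocks $\exists\forall\exists$ of quantifiers over relations, followed by a first-order formula. The following lemma is the part of Ajtai's argument that does not involve selection.

\begin{lem}\label{lem_sentences}
If $\cong_\calL$ has a $\Sigma^1_3$ complete invariant, then any two countable $\calL$-structures satisfying the same $\Sigma^1_3$ sentences are isomorphic.
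\end{lem}

\begin{proof}
A finite structure is characterized by a first-order sentence, so we consider infinite structures only. Let $F$ be the invariant. For $n\in\omega$, let $\chi_n$ say that there are operations $\oplus,\otimes$ which turn the universe into a copy of $(\omega,+,\cdot)$, and that $F(x)(n)=1$, where $x$ is the code of the structure with respect to this copy.

Being a copy of $(\omega,+,\cdot)$ is a $\Pi^1_1$ property. The real $x$ is first-order definable from $\oplus$, $\otimes$ and the relations of $\calL$. Hence $\chi_n$ can be written as a $\Sigma^1_3$ sentence. Since $F$ is invariant, the structure coded by a real $y$ satisfies $\chi_n$ if and only if $F(y)(n)=1$. So the sentences $\chi_n$ true in it determine $F(y)$, and therefore its isomorphism type.
\end{proof}

\section{Ground work}

The objects defined in this section are fixed in $L$, and $\omega_1$ means $\omega_1^L$. No ambiguity will arise, since the iterations that we use turn out to be ccc.

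\subsection{The colouring}

Our set of \emph{colours} is $2^{<\omega}\cup\{*\}$, where $*$ is a new, neutral colour. A \emph{block} is an interval $[\lambda,\lambda+\omega)$, where $\lambda<\omega_1$ is zero or a limit ordinal. A \emph{disjoint family} is a family of pairwise disjoint, nonempty, finite subsets of $\omega_1$.

The next lemma is Galvin's construction from the continuum hypothesis \cite{Gal}, with one additional requirement, which serves to keep the complexity of the coding low.

\begin{lem}\label{lem_colouring}
In $L$ there is a colouring $c$ of the unordered pairs from $\omega_1$ with the following properties.

\textbf{a.} For every uncountable disjoint family $\calA\in L$ and every colour $u$, there are distinct $a,b\in\calA$ such that $c(\alpha,\beta)=u$ for all $\alpha\in a$ and $\beta\in b$.

\textbf{b.} For every finite $h\subseteq\omega_1$, each block contains some $\alpha\notin h$ such that $c(\alpha,\beta)=*$ for all $\beta\in h$.

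\textbf{c.} The function $\beta\mapsto c\res[\beta]^2$ is $\Sigma_1$-definable over $L_{\omega_1}$ without parameters.
\end{lem}

\begin{proof}
We work in $L$. Let $\langle\calA_\xi:\xi<\omega_1\rangle$ list the countably infinite disjoint families in the order $<_L$. Call a family \emph{active at $\beta$} if its union is contained in $\beta$, and it is either some $\calA_\xi$ with $\xi<\beta$ or the family of all singletons from some block. For a finite set $b$ and a colour $u$, put
\[
\calA[b,u]=\{a\in\calA:\ a\cap b=\emptyset\text{ and }c(\alpha,\gamma)=u\text{ for all }\alpha\in a,\ \gamma\in b\}.
\]
For a nonzero limit $\lambda$, let $e_\lambda$ be the $<_L$-least surjection of $\omega$ onto $\lambda$, and let $e_0=\emptyset$. For $\beta=\lambda+n$, let $N_\beta$ be the finite set $e_\lambda[n]\cup[\lambda,\beta)$.

By recursion on $\beta$, let $c(\cdot,\beta)$ be the $<_L$-least colouring of $\beta$ such that:
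\begin{enumerate}
\item $c(\alpha,\beta)=*$ for all $\alpha\in N_\beta$;
\item if $\calA$ is active at $\beta$, $b\subseteq\beta$ is finite and $\calA[b,u]$ is infinite, then $\calA[b\cup\{\beta\},u]$ is infinite.
\end{enumerate}
Such a colouring exists. Indeed, only countably many triples $(\calA,b,u)$ satisfy the hypothesis of (2). Go through them, visiting each one infinitely often. At each visit pick a member of $\calA[b,u]$ disjoint from $N_\beta$ and from the finitely many sets picked earlier, and give its elements the colour $u$. Give all remaining ordinals below $\beta$ the colour $*$.

Requirements (1) and (2) are $\Delta_1$ in the data available at stage $\beta$. So this is a $\Sigma_1$ recursion over $L_{\omega_1}$, which gives \textbf{c}.

For \textbf{a}, choose $\xi$ with $\calA_\xi\subseteq\calA$. Then choose $b\in\calA$ whose elements lie above $\xi$ and above $\bigcup\calA_\xi$. The family $\calA_\xi[\emptyset,u]=\calA_\xi$ is infinite. Applying (2) to the elements of $b$ in increasing order, we see that $\calA_\xi[b,u]$ is infinite. Any of its members can serve as $a$.

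For \textbf{b}, let the block be $[\lambda,\lambda+\omega)$. Its family of singletons is active at every $\beta\geq\lambda+\omega$. By the same argument, infinitely many $\alpha$ in the block satisfy $c(\alpha,\beta)=*$ for all $\beta\in h\setminus(\lambda+\omega)$. All but finitely many of them also satisfy $h\cap(\lambda+\omega)\subseteq N_\alpha$, and then (1) applies.
\end{proof}

\subsection{Switches}

For a real $z$, let $\br(z)=\{z\res n:n\in\omega\}$. This is a set of colours, and it does not contain $*$.

\begin{defn}
A set $H\subseteq\omega_1$ is \emph{$z$-free} if $c(\alpha,\beta)\notin\br(z)$ for all distinct $\alpha,\beta\in H$.
\end{defn}

In $L$ there are no uncountable $z$-free sets. We will code $z$ by adding one, together with a real which describes it by almost disjoint coding \cite{JS}. Let $D_\alpha\subseteq\omega$ be the set of numerical codes of the initial segments of the $\alpha$-th real in $<_L$. The sets $D_\alpha$, for $\alpha<\omega_1$, are infinite and pairwise almost disjoint. For $w\subseteq\omega$, put
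\[
H(w)=\{\alpha<\omega_1:\ w\cap D_\alpha\text{ is finite}\}.
\]

\begin{defn}
A real $w$ is a \emph{witness} for $z$ if $H(w)$ is $z$-free and meets every block. A real is \emph{switched on} if it has a witness.
\end{defn}

\begin{lem}\label{lem_complexity}
In any extension of $L$ that preserves $\omega_1$, the set of reals that are switched on is $\Sigma^1_3$.
\end{lem}

\begin{proof}
The set $L_{\omega_1}$ is transitive and $\Sigma_1$-definable over $\HC$. Hence the function sending $\beta<\omega_1$ to the pair $(c\res[\beta]^2,\langle D_\alpha:\alpha<\beta\rangle)$ is $\Sigma_1$ over $\HC$.

Now $w$ is a witness for $z$ if and only if, for every $\beta<\omega_1$, the set $H(w)\cap\beta$ is $z$-free and meets every block contained in $\beta$. The latter condition is $\Delta_1$ in $w$, $z$ and the value of the above function at $\beta$. So being a witness is $\Pi_1$ over $\HC$, and thus $\Pi^1_2$ by Fact~\ref{fact_dst}.
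\end{proof}

\begin{defn}
Let $\bbS$ be the set of pairs $(s,h)$, where $s\in2^{<\omega}$ and $h\subseteq\omega_1$ is finite. Put $(s',h')\leq(s,h)$ if $s\subseteq s'$, $h\subseteq h'$, and
\[
s'(n)=0\quad\text{whenever }|s|\leq n<|s'|\text{ and }n\in\textstyle\bigcup_{\alpha\in h}D_\alpha.
\]
For a real $z$, let $\bbS(z)$ be the suborder of those $(s,h)$ for which $h$ is $z$-free. We identify Cohen forcing with the suborder of those $(s,h)$ for which $h=\emptyset$.
\end{defn}

Note that $\bbS(z)$ is the same poset in every extension of $L$ containing $z$.

\begin{lem}\label{lem_on}
Forcing with $\bbS(z)$ adds a witness for $z$.
\end{lem}

\begin{proof}
Let $w$ and $H$ be the unions of the first and second coordinates of the generic filter. The set $H$ is $z$-free. By Lemma~\ref{lem_colouring}\textbf{b} and density, it meets every block. It remains to see that $H=H(w)$.

The inclusion $H\subseteq H(w)$ follows from the definition of the order. Conversely, if $\alpha\notin h$, then $D_\alpha\setminus\bigcup_{\beta\in h}D_\beta$ is infinite. So for all $\alpha$ and $m$, the conditions $(s,h)$ such that either $\alpha\in h$, or $s(n)=1$ for some $n\in D_\alpha\setminus m$, form a dense set. Hence $w\cap D_\alpha$ is infinite for $\alpha\notin H$.
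\end{proof}

\subsection{Switch iterations}

\begin{defn}
A \emph{switch iteration} is a finite support iteration $\langle\bbP_\nu:\nu\leq\theta\rangle\in L$ in which every coordinate $\nu<\theta$ is of one of two kinds. At a \emph{Cohen coordinate} the iterand is Cohen forcing. At a \emph{coding coordinate} it is $\bbS(\dot z_\nu)$, where $\dot z_\nu$ is a $\bbP_\nu$-name for a real.
\end{defn}

All iterands are subsets of the fixed set $\bbS\in L$. So, by the usual induction on $\theta$, the conditions whose coordinates are check names are dense, and we use only these. Thus a condition is a finite partial function $p$ from $\theta$ to $\bbS$, written $p(\nu)=(s^p_\nu,h^p_\nu)$, such that:
\begin{itemize}
\item $h^p_\nu=\emptyset$ at Cohen coordinates;
\item $p\res\nu$ forces that $h^p_\nu$ is $\dot z_\nu$-free at coding coordinates.
\end{itemize}
The order is coordinatewise.

\section{Basic results}

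This section contains the three forcing arguments on which the construction rests. In Section 3.1 we show that switch iterations are ccc. In Section 3.2 we show that they never switch on a real by accident. Section 3.3 provides a compatibility property that will take the place of homogeneity.

\subsection{The chain condition}

\begin{lem}\label{lem_delta}
Work in $L$. Let $p_i$, for $i<\omega_1$, be conditions of a switch iteration, and let $\alpha_i$ be distinct countable ordinals. After passing to an uncountable subsequence, there are a finite set $\rho$ and pairwise disjoint finite sets $a_i\ni\alpha_i$ such that, for all $i\neq j$:
\begin{enumerate}
\item $\dom p_i\cap\dom p_j=\rho$;
\item $s^{p_i}_\nu=s^{p_j}_\nu$ for $\nu\in\rho$;
\item $h^{p_i}_\nu\setminus h^{p_j}_\nu\subseteq a_i$ for $\nu\in\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Delta$-system lemma and the countability of $2^{<\omega}$ give (1) and (2). Put $b_i=\{\alpha_i\}\cup\bigcup_{\nu\in\rho}h^{p_i}_\nu$. Thin out further so that the sets $b_i$ form a $\Delta$-system with root $b$, no $\alpha_i$ lies in $b$, and $h^{p_i}_\nu\cap b$ does not depend on $i$ for $\nu\in\rho$. Let $a_i=b_i\setminus b$.
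\end{proof}

\begin{thm}\label{thm_ccc}
Every switch iteration is ccc.
\end{thm}

\begin{proof}
Given $\langle p_i:i<\omega_1\rangle$, apply Lemma~\ref{lem_delta} with $\alpha_i=i$. By Lemma~\ref{lem_colouring}\textbf{a}, there are $i\neq j$ such that $c$ takes only the value $*$ between $a_i$ and $a_j$. Define $q$ on $\dom p_i\cup\dom p_j$ as follows. For $\nu\in\rho$, let $q(\nu)=(s^{p_i}_\nu,h^{p_i}_\nu\cup h^{p_j}_\nu)$. Elsewhere, let $q$ agree with whichever of $p_i$, $p_j$ is defined.

By (3), a pair from $h^{p_i}_\nu\cup h^{p_j}_\nu$ either lies within one of the two sets or has the colour $*$. It follows by induction on $\nu$ that $q\res\nu$ is a condition extending $p_i\res\nu$ and $p_j\res\nu$. So $p_i$ and $p_j$ are compatible.
\end{proof}

\subsection{Exactness of the coding}

The next theorem applies to all reals of the final model, including those produced by the coding itself.

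\begin{thm}\label{thm_exact}
In an extension of $L$ by a switch iteration, a real is switched on if and only if it equals $z_\nu$ for some coding coordinate $\nu$. In particular, the set of these $z_\nu$ is $\Sigma^1_3$.
\end{thm}

\begin{proof}
Each $z_\nu$ is switched on by Lemma~\ref{lem_on}, and the last assertion follows from the first by Lemma~\ref{lem_complexity}. For the remaining implication, suppose that some $p$ forces that $\dot y$ is a real different from all the $\dot z_\nu$, and that $\dot H$ is an uncountable $\dot y$-free set.

In $L$, choose distinct ordinals $\alpha_i$ and conditions $p_i\leq p$, for $i<\omega_1$, such that $p_i\Vdash\alpha_i\in\dot H$. Thin them out and fix $\rho$ and the sets $a_i$ as in Lemma~\ref{lem_delta}. Let $\nu_1>\dots>\nu_m$ be the coding coordinates in $\rho$. For a condition $r$ with $\rho\subseteq\dom r$, let
\[
C_l(r,i)=\{c(\alpha,\beta):\ \alpha\in h^r_{\nu_l},\ \beta\in h^{p_i}_{\nu_l},\ \alpha\neq\beta\}.
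\]

\smallskip
\emph{Step 1: finding a single auxiliary condition.} By Theorem~\ref{thm_ccc} and Fact~\ref{fact_ccc}\textbf{a}, we may pass to a generic extension $L[G]$ in which $J_0=\{i:p_i\in G\}$ is uncountable. In particular, $p\in G$. Choose an initial segment $u$ of $y$ that is not an initial segment of any of $z_{\nu_1},\dots,z_{\nu_m}$. Let $r_0\in G$ extend one of the $p_i$ and force
\[
u\in\br(\dot y)\quad\text{and}\quad u\notin\br(\dot z_{\nu_l})\ \text{ for }l=1,\dots,m.
\]

We define $r_l\in G$, uncountable sets $J_l\subseteq J_{l-1}$ and finite sets of colours $C_l$, for $l=1,\dots,m$. There are only countably many finite sets of colours. So $C_l(r_{l-1},i)$ has a constant value $C_l$ on an uncountable set $J_l\subseteq J_{l-1}$.

For $i\in J_l$, both $r_{l-1}$ and $p_i$ lie in $G$, and hence $C_l\cap\br(z_{\nu_l})=\emptyset$. As $\dot z_{\nu_l}$ is a $\bbP_{\nu_l}$-name, this is forced by some $r'\in G\cap\bbP_{\nu_l}$ extending $r_{l-1}\res\nu_l$. Let
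\[
r_l=r'\cup r_{l-1}\res[\nu_l,\theta).
\]
Every common extension of $r'$ and $r_{l-1}$ extends $r_l$, so $r_l\in G$.

Put $r=r_m$. Since the $\nu_l$ decrease, $r$ agrees with $r_{l-1}$ at $\nu_l$. Therefore $C_l(r,i)=C_l$ for all $l$ and all $i\in J_m$. Moreover,
\begin{equation}\label{eq_avoid}
r\res\nu_l\ \Vdash\ (C_l\cup\{u\})\cap\br(\dot z_{\nu_l})=\emptyset\qquad(l=1,\dots,m),
\end{equation}
because $r$ forces this statement, and it concerns only a $\bbP_{\nu_l}$-name.

\smallskip
\emph{Step 2: amalgamation.} Let $J$ be the set of all $i$ such that $p_i$ is compatible with $r$, $\dom p_i\cap\dom r=\rho$, and $C_l(r,i)=C_l$ for all $l$. This set belongs to $L$. It contains all but finitely many elements of $J_m$, so it is uncountable.

We return to $L$. By Lemma~\ref{lem_colouring}\textbf{a}, there are distinct $i,j\in J$ such that $c$ takes only the value $u$ between $a_i$ and $a_j$. Outside $\rho$ the domains of $r$, $p_i$ and $p_j$ are pairwise disjoint, and there we let $q$ be the union of these three functions. For $\nu\in\rho$, put
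\[
q(\nu)=\bigl(s^r_\nu,\ h^r_\nu\cup h^{p_i}_\nu\cup h^{p_j}_\nu\bigr).
\]
The string $s^r_\nu$ extends $s^{p_i}_\nu=s^{p_j}_\nu$. Its additional entries respect the restrictions imposed by $h^{p_i}_\nu$ and $h^{p_j}_\nu$, since $r$ is compatible with each of $p_i$ and $p_j$. Hence $q(\nu)$ lies below $r(\nu)$, $p_i(\nu)$ and $p_j(\nu)$ in $\bbS$.

We check by induction on $\nu$ that $q\res\nu$ is a condition extending the restrictions of $r$, $p_i$ and $p_j$. Only the coordinates $\nu_l$ need attention. A pair from $h^q_{\nu_l}$ either lies within one of its three constituent sets, or has a colour in $C_l$, or has one point in $a_i$ and the other in $a_j$. In the last case its colour is $u$. By the induction hypothesis and \eqref{eq_avoid}, $q\res\nu_l$ forces that $h^q_{\nu_l}$ is $\dot z_{\nu_l}$-free.

So $q$ is a condition below $p$. It forces that $\alpha_i,\alpha_j\in\dot H$ and that $c(\alpha_i,\alpha_j)=u\in\br(\dot y)$. This contradicts the choice of $p$.
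\end{proof}

\subsection{Conditions of the same shape}

By an \emph{$\bbS$-product} we mean a finite support product $\prod_{i\in I}\bbS_i$ of suborders of $\bbS$, over an arbitrary index set $I$. Its conditions are the finite partial functions $q$ on $I$ with $q(i)\in\bbS_i$.

In this subsection we work in any extension of $L$, and $\bbT$ is a finite support iteration all of whose iterands are forced to be $\bbS$-products. The following notion records the values that a condition uses and forgets the indices at which it uses them.

\begin{defn}
A \emph{shape} is a finite sequence $\sigma=\langle(k_\xi,A_\xi):\xi\in d\rangle$, where $d$ is a finite set of ordinals, $k_\xi\in\omega$, and $A_\xi$ is a nonempty finite subset of $\bbS$. Its \emph{weight} is
\[
\varepsilon(\sigma)=\prod_{\xi\in d}|A_\xi|^{-k_\xi}.
\]
A condition $t\in\bbT$ \emph{has shape $\sigma$} if its support is contained in $d$ and, for each $\xi\in d$,
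\[
t\res\xi\ \Vdash\ |\dom t(\xi)|\leq k_\xi\ \text{ and }\ \ran t(\xi)\subseteq A_\xi.
\]
\end{defn}

All shapes belong to $L$. The second part of the next lemma bounds an intersection number in the sense of Kelley \cite{Kel}.

\begin{lem}\label{lem_shape}
\

\textbf{a.} The conditions that have a shape are dense in $\bbT$.

\textbf{b.} If $t_0,\dots,t_{N-1}$ have shape $\sigma$, then there is $J\subseteq N$ with $|J|\geq\varepsilon(\sigma)N$ such that the $t_j$, for $j\in J$, have a common extension.
\end{lem}

\begin{proof}
a. We use induction on the length of the iteration. Limit stages are immediate, as supports are finite. At a successor stage $\xi+1$, extend $t\res\xi$ so that it decides the number $|\dom t(\xi)|$ and the finite set $\ran t(\xi)$. Then apply the induction hypothesis to this extension.

b. We treat the elements of $d$ in increasing order, starting with $J=N$. Suppose that we have reached $\xi\in d$ with a set $J$ and a condition $r\in\bbT_\xi$ extending $t_j\res\xi$ for all $j\in J$.

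Work in an extension by a $\bbT_\xi$-generic filter containing $r$. Choose a function $f$ from the finite set $\bigcup_{j\in J}\dom t_j(\xi)$ to $A_\xi$ uniformly at random. For each $j\in J$, the probability that $t_j(\xi)\subseteq f$ is at least $|A_\xi|^{-k_\xi}$. So for some $f$, the set $J'=\{j\in J:t_j(\xi)\subseteq f\}$ has at least $|A_\xi|^{-k_\xi}|J|$ elements. The union of the $t_j(\xi)$ for $j\in J'$ is a function, and is therefore a condition extending each of them.

Back in the ground model, extend $r$ to decide such a set $J'$, append a name for this union, and continue with $J'$ in place of $J$.
\end{proof}

\section{Classification of countable structures}

\subsection{The model}

Fix a recursive list $\langle\varphi_e(x,y):e\in\omega\rangle$ of the formulas of second-order arithmetic with two free real variables and no parameters. The definition below is made in $\ZFC+\omega_1=\omega_1^L$, so that it can be applied over different ground models. Its parameter $O$ is the set of reals regarded as old from the start.

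\begin{defn}\label{defn_T}
For a set of reals $O$, let $\bbT(O)$ be the finite support iteration consisting of $\omega_2$ rounds of three steps each, defined as follows. Let $R_\alpha$ be the set of reals present at the beginning of round $\alpha$. Put $\calN_\alpha=(\omega,R_\alpha,+,\cdot,\in)$, and let $E^\alpha_e$ be the relation defined by $\varphi_e$ in $\calN_\alpha$. Let $I_\alpha$ be the set of pairs $(e,K)$ such that $E^\alpha_e$ is an equivalence relation on $R_\alpha$ and $K$ is one of its classes.

\emph{Labelling step.} Force with the finite support product of copies of Cohen forcing indexed by $I_\alpha\cup\{\emptyset\}$. The real added at $(e,K)$ is the \emph{label} $\ell_\alpha(e,K)$. The real added at $\emptyset$ is the \emph{tag} $\tau_\alpha$.

\emph{Coding step.} Let $j_\alpha(K)=1$ if $K$ is disjoint from $O\cup\bigcup_{\beta<\alpha}R_\beta$, and let $j_\alpha(K)=0$ otherwise. Put
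\[
B_\alpha=\bigl\{\langle e,\,j_\alpha(K),\,\tau_\alpha,\,x,\,\ell_\alpha(e,K)\rangle:\ (e,K)\in I_\alpha,\ x\in K\bigr\}.
\]
Force with the finite support product $\prod_{z\in B_\alpha}\bbS(z)$.

\emph{Idle step.} Add one Cohen real $g_\alpha$.
\end{defn}

All iterands are $\bbS$-products. No enumerations or other choices occur in the definition. So, with the usual conventions on names, $\bbT(O)$ is definable from $O$ alone. The real $g_\alpha$ plays no special role in later rounds, which refer only to the model that it generates.

\bigskip

From now on, $M$ is a generic extension of $L$ by $\bbT(\emptyset)^L$. We write $M_\alpha$ for the model at the beginning of round $\alpha$, and $U_\alpha$ for the model just before its idle step. Thus $M_{\alpha+1}=U_\alpha[g_\alpha]$. Let $B=\bigcup_{\alpha<\omega_2}B_\alpha$.

\begin{lem}\label{lem_model}
\

\textbf{a.} $M$ is a ccc extension of $L$, and $B$ is $\Sigma^1_3$ in $M$.

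\textbf{b.} Every set of at most $\aleph_1$ ordinals in $M$ belongs to some $M_\alpha$.

\textbf{c.} In $M$, we have $\calN_\alpha\prec\calN$ for unboundedly many $\alpha<\omega_2$.

\textbf{d.} For each $\alpha$, $M$ is a generic extension of $M_{\alpha+1}$ by $\bbT(R_\alpha)^{M_{\alpha+1}}$.
\end{lem}

\begin{proof}
We show by induction that the proper initial segments of $\bbT(\emptyset)^L$ are equivalent to switch iterations of length less than $\omega_2$, each extending the previous ones. Such a switch iteration is ccc and has a dense subset of size at most $\aleph_1$, so it preserves the continuum hypothesis. Consequently the index set of the next labelling or coding step has size exactly $\aleph_1$.

Fix a name for an enumeration of this index set in order type $\omega_1$. The factors of the product are the same posets in all further extensions. So their finite support product is equivalent to their finite support iteration along the enumeration. An idle step contributes one Cohen coordinate, and at limit stages both iterations take direct limits.

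Hence $M$ is an extension of $L$ by a switch iteration whose coded reals are exactly the members of $B$. Now \textbf{a} follows from Theorems~\ref{thm_ccc} and~\ref{thm_exact}, and \textbf{b} from Fact~\ref{fact_ccc}\textbf{b}.

The sets $R_\alpha$ have size $\aleph_1$ and form an increasing chain whose union is the set of reals of $M$. So for a closed unbounded set of $\alpha$, the set $\omega\cup\bigcup_{\beta<\alpha}R_\beta$ is closed under a fixed system of Skolem functions for $\calN$. If such an $\alpha$ has cofinality $\omega_1$, then $\bigcup_{\beta<\alpha}R_\beta=R_\alpha$ by Fact~\ref{fact_ccc}\textbf{b}. This proves \textbf{c}.

Finally, \textbf{d} is the factorization of a finite support iteration. The rounds after $\alpha$ have order type $\omega_2$. They follow Definition~\ref{defn_T} over $M_{\alpha+1}$, with $\bigcup_{\beta\leq\alpha}R_\beta=R_\alpha$ as the initial set of old reals.
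\end{proof}

The enumerations in this proof serve only to analyse the model. They are not among the data coded into $B$.

\subsection{Complete invariants}

The labels and the tag of a given round are mutually generic over a model containing all earlier labels and tags. So all of these reals, over all rounds, are distinct. For the same reason the sets $R_\alpha$ are strictly increasing.

The following theorem gives parts \textbf{a} and \textbf{b} of the Main Theorem.

\begin{thm}\label{thm_invariants}
The following hold in $M$.

\textbf{a.} Every $\Sigma^1_2$ or $\Pi^1_2$ equivalence relation on the reals has a $\Delta^1_3$ complete invariant.

\textbf{b.} Countable structures in a finite language that satisfy the same $\Sigma^1_3$ sentences are isomorphic.

\textbf{c.} Every equivalence relation on the reals that is definable in $\calN$ without parameters has a complete invariant definable in $\calN$ without parameters.
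\end{thm}

\begin{proof}
a. Let $E$ be defined by a $\Sigma^1_2$ or $\Pi^1_2$ formula $\varphi_e$. By Shoenfield's theorem, $E^\alpha_e$ is the restriction of $E$ to $R_\alpha$, for every $\alpha$.

Given an $E$-class $X$, let $\alpha$ be least such that $X\cap R_\alpha\neq\emptyset$. This is the only $\alpha$ for which $X\cap R_\alpha$ is nonempty and $j_\alpha(X\cap R_\alpha)=1$. Let $F$ take the value $\ell_\alpha(e,X\cap R_\alpha)$ on $X$. As the labels are distinct, $F$ is a complete invariant. Furthermore,
\[
F(x)=\ell\quad\Longleftrightarrow\quad(\exists y)(\exists\tau)\bigl(x\mathrel{E}y\ \land\ \langle e,1,\tau,y,\ell\rangle\in B\bigr).
\]
So $F$ is $\Sigma^1_3$. Being total, it is $\Delta^1_3$.

\smallskip
b. Apply \textbf{a} to $\cong_\calL$, and use Lemma~\ref{lem_sentences}.

\smallskip
c. Let $E$ be defined by $\varphi_e$. Now $E^\alpha_e$ need not agree with $E$, and we use the tags to recognize the rounds in which it does. For a real $\tau$, put
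\[
f_\tau=\{(x,\ell):\ (\exists j<2)\ \langle e,j,\tau,x,\ell\rangle\in B\}.
\]
This set is empty unless $\tau=\tau_\alpha$ for some $\alpha$ such that $E^\alpha_e$ is an equivalence relation. In that case it is the function on $R_\alpha$ which sends each real to the label of its $E^\alpha_e$-class.

Call $\tau$ \emph{correct} if $f_\tau\neq\emptyset$ and, for all $x,y\in\dom f_\tau$, we have $x\mathrel{E}y$ if and only if $f_\tau(x)=f_\tau(y)$. By Lemma~\ref{lem_model}\textbf{c}, the tag $\tau_\alpha$ is correct for unboundedly many $\alpha$. The functions $f_\tau$ for different correct $\tau$ have disjoint ranges, and their domains are distinct and well-ordered by inclusion.

Given a real $x$, consider the correct $\tau$ such that $\dom f_\tau$ meets the $E$-class of $x$, and take the one with the smallest domain. Let $F(x)$ be the common value of $f_\tau$ on that class. Then $F$ is a complete invariant for $E$. Its description uses only $E$, $B$ and quantifiers over reals and numbers, so it is a parameter-free definition in $\calN$.
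\end{proof}

\section{Failure of definable choice}

Feferman \cite{Fef} showed that choice-like objects can fail to be definable in Cohen extensions, by altering a Cohen real without changing the model that it generates. We follow the same idea. Our forcing makes the labels definable, so we cannot appeal to its homogeneity. Instead, we alter the real $g_\alpha$ in many ways at once and apply Lemma~\ref{lem_shape}.

\begin{defn}
A real $g\in M_{\alpha+1}$ is a \emph{variant} of $g_\alpha$ if it is Cohen generic over $U_\alpha$ and $U_\alpha[g]=M_{\alpha+1}$.
\end{defn}

\begin{lem}\label{lem_symmetry}
Let $\varphi(x)$ be a formula of set theory with parameters in $U_\alpha$, and suppose that $M\models\varphi(g_\alpha)$. Then there are a finite initial segment $s$ of $g_\alpha$ and $N_0\in\omega$ with the following property. Whenever $N\geq N_0$ and $x_0,\dots,x_{N-1}$ are variants of $g_\alpha$ extending $s$, there are $i\neq j$ such that some condition of $\bbT(R_\alpha)^{M_{\alpha+1}}$ forces $\varphi(x_i)\land\varphi(x_j)$.
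\end{lem}

\begin{proof}
For a shape $\sigma$, let $\Psi_\sigma(x)$ be the statement
\[
\text{``some condition of shape $\sigma$ in $\bbT(R_\alpha)$ forces $\varphi(\check x)$''}.
\]
Here $\bbT(R_\alpha)$ is given by its definition, so all parameters of $\Psi_\sigma$ lie in $U_\alpha$. By Lemmas~\ref{lem_model}\textbf{d} and~\ref{lem_shape}\textbf{a}, there is $\sigma$ such that $U_\alpha[g_\alpha]\models\Psi_\sigma(g_\alpha)$. Some initial segment $s$ of $g_\alpha$ forces over $U_\alpha$ that the Cohen real satisfies $\Psi_\sigma$. Choose $N_0\geq2/\varepsilon(\sigma)$.

Each $x_i$ is Cohen generic over $U_\alpha$ and extends $s$, so $U_\alpha[x_i]\models\Psi_\sigma(x_i)$. All the models $U_\alpha[x_i]$ are equal to $M_{\alpha+1}$. Hence the single poset $\bbT(R_\alpha)^{M_{\alpha+1}}$ contains, for each $i<N$, a condition $t_i$ of shape $\sigma$ forcing $\varphi(x_i)$. By Lemma~\ref{lem_shape}\textbf{b}, there are $i\neq j$ such that $t_i$ and $t_j$ have a common extension.
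\end{proof}

The next theorem completes the proof of the Main Theorem. Note that finitely many reals and ordinals can be coded by a countable set of ordinals.

\begin{thm}\label{thm_no_choice}
In $M$, none of the following is definable from a set of at most $\aleph_1$ ordinals:

\textbf{a.} a transversal for $E_0$;

\textbf{b.} a well-ordering of the reals, a Vitali set or a Hamel basis;

\textbf{c.} a nonprincipal ultrafilter on $\omega$.
\end{thm}

\begin{proof}
Suppose that the object in question is defined by a formula $\psi$ with such a parameter. By Lemma~\ref{lem_model}\textbf{b}, we may fix $\alpha$ such that the parameter lies in $U_\alpha$.

\smallskip
a. There is an eventually zero real $d$ such that $g_\alpha+d$ belongs to the transversal. Let $\varphi(x)$ say that $\psi$ defines a transversal for $E_0$ containing $x+d$. Take $s$ and $N_0$ from Lemma~\ref{lem_symmetry}.

For $i<N_0$, let $x_i$ be obtained from $g_\alpha$ by changing the bit at position $|s|+i$. These reals are variants of $g_\alpha$ extending $s$. So for some $i\neq j$, a condition forces that one transversal contains both $x_i+d$ and $x_j+d$. This is impossible, since these reals are distinct and $E_0$-equivalent.

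\smallskip
b. Each of these objects defines a transversal for $E_0$. This is clear for a well-ordering.

A Vitali set, together with a recursive enumeration of $\mathbb{Q}$, uniformly well-orders every coset of $\mathbb{Q}$ in $\mathbb{R}$. The map $x\mapsto\sum_nx(n)3^{-n}$ is injective and sends each $E_0$-class into a single coset. So we can choose from each class the element with the least image.

Given a Hamel basis, remove the smallest basis vector that occurs in the expansion of $1$. The rational span of the remaining vectors is a Vitali set.

\smallskip
c. There is $b\in\{0,1\}$ such that $\{n:g_\alpha(2n)=b\}$ belongs to the ultrafilter. Let $\varphi(x)$ say that $\psi$ defines a nonprincipal ultrafilter containing $\{n:x(2n)=b\}$. Take $s$ and $N_0$ from Lemma~\ref{lem_symmetry}, and choose $k\geq1$ such that $N=2^k+1\geq N_0$.

For each $i<N$, fix a coding of the $2^k$ elements of $N\setminus\{i\}$ by the binary strings of length $k$. Put
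\begin{align*}
X_i&=\{\pi\in N^\omega:\ \pi(n)\neq i\text{ for infinitely many }n\},\\
Y&=\{x\in2^\omega:\ x(2n)\neq b\text{ for infinitely many }n\}.
\end{align*}
Define $\Phi_i\colon X_i\to Y$ as follows. The even bits of $x=\Phi_i(\pi)$ are determined by the rule that $x(2n)=b$ if and only if $\pi(n)=i$. The odd bits of $x$ list the codes of the entries of $\pi$ other than $i$, in their order of appearance.

The map $\Phi_i$ is a bijection, and both it and its inverse are continuous. So it is a homeomorphism between dense $G_\delta$ sets, and it is coded in $L$. Hence $\Phi_i$ and its inverse send Cohen generic points over $U_\alpha$ to Cohen generic points generating the same model.

Let $\pi=\Phi_0^{-1}(g_\alpha)$. Being generic, $\pi$ lies in every $X_i$. Let $x_i$ be $\Phi_i(\pi)$ with its first $|s|$ bits replaced by $s$. Then $x_0,\dots,x_{N-1}$ are variants of $g_\alpha$ extending $s$. The set $\{n:x_i(2n)=b\}$ differs only finitely from $\pi^{-1}\{i\}$, so these $N$ sets are pairwise almost disjoint. By Lemma~\ref{lem_symmetry}, some condition forces two of them into one nonprincipal ultrafilter, which is impossible.
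\end{proof}

The result can also be read as a statement about the axiom of choice itself.

\begin{cor}
If $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZF}+\mathrm{DC}+\AH$ together with the nonexistence of Vitali sets and of nonprincipal ultrafilters on $\omega$.
\end{cor}

\begin{proof}
The model $L(\mathbb{R})^M$ satisfies $\mathrm{ZF}+\mathrm{DC}$. Isomorphism and second-order satisfaction for structures with universe $\omega$ depend only on the reals, so it satisfies $\AH$. Each of its elements is definable in $M$ from a real and finitely many ordinals, so Theorem~\ref{thm_no_choice} applies.
\end{proof}

Finally, we show that the separation of classification from selection cannot be achieved with $\Sigma^1_2$ invariants.

\begin{prop}\label{prop_sharp}
Let $\calL$ consist of two binary relation symbols. It is provable in $\ZFC$ that if $\cong_\calL$ has a $\Sigma^1_2$ complete invariant, then $E_0$ has a $\Sigma^1_2$ transversal.
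\end{prop}

\begin{proof}
For a real $x$, consider the structure whose universe is the disjoint union of $\omega$ and the set of eventually zero reals. Its first relation is the usual order on $\omega$. Its second relation holds between $n$ and $d$ if $(x+d)(n)=1$.

An isomorphism between two such structures fixes $\omega$ pointwise. So the structures obtained from $x$ and $y$ are isomorphic if and only if $x\mathrel{E_0}y$. A code for the structure can be computed from $x$, and therefore $E_0$ has a $\Sigma^1_2$ complete invariant $F$.

By Fact~\ref{fact_dst}\textbf{c}, the relation $\{(\ell,x):F(x)=\ell\}$ contains a $\Sigma^1_2$ function with domain $\ran F$. The range of this function is a $\Sigma^1_2$ transversal for $E_0$.
\end{proof}

\end{document}
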